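\documentclass[12pt]{article}
\usepackage[totalheight=23cm,totalwidth=17cm]{geometry}
\usepackage{amssymb,amsmath}
\newcommand{\Mp}{M_{\rm Pl}}
\newcommand{\nbh}{n_{\rm BH}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cN}{{\cal N}}

\begin{document}

\begin{center}
{\LARGE\bf Black hole nucleation, field range, and the threshold of eternal inflation in quasi-de Sitter space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.8cm

\begin{abstract}
Inflation creates exponentially many Hubble patches, each of which can nucleate a black hole at a rate fixed by the entropy deficit. We count these black holes in stochastic single-field inflation. Whereas eternal inflation produces infinitely many, we show that for any slow-roll potential lying a small margin outside the eternal phase, the mass of the black holes produced anywhere in the universe is bounded by $\sqrt6\,\Delta\phi$, where $\Delta\phi$ is the field displacement. The coefficient is optimal for black holes much smaller than the horizon. When the number of species grows as $\cN_0e^{\lambda\Delta\phi/\Mp}$, as the distance conjecture predicts, the lightest black hole can be heavier than this bound. For $H\ll\Mp$, black hole production and eternal inflation then have exactly the same threshold, $\epsilon_H=(6/\pi)H^2/\Mp^2$, if and only if $\lambda\sqrt{\cN_0}\ge4\sqrt6/e$. We also find the threshold for slower growth. Without the distance conjecture, even Nariai black holes are produced by non-eternal inflation, with the threshold $\epsilon_H=(27/4\pi)H^2/\Mp^2$.
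\end{abstract}

\newpage

\section{Introduction}

During inflation the inflaton rolls down its potential while modes leaving the horizon give it random kicks. On a sufficiently flat potential, the expansion creates inflating regions faster than the rolling removes them, and inflation becomes eternal \cite{Vilenkin,Linde}. For a constant slope the transition is sharp \cite{Creminelli}. It takes place at $\Omega=1$, where\footnote{We use the unreduced Planck mass, $\Mp=G^{-1/2}$.}
\begin{equation}
\Omega\equiv\frac{2\pi^2}{3}\frac{\dot\phi^2}{H^4}=\frac{\pi}{6}\,\epsilon_H\frac{\Mp^2}{H^2},\qquad \epsilon_H=-\frac{\dot H}{H^2}.
\label{eq:Omega}
\end{equation}

The swampland program has raised the question of whether quantum gravity allows this transition to be crossed \cite{Rudelius}. One approach relates it to the proposal of Cohen, Kaplan, and Nelson that an effective field theory (EFT) should not excite black holes \cite{CKN}. Seo \cite{Seo1,Seo2} argued that forbidding black hole production in quasi-de Sitter (dS) space is equivalent to forbidding eternal inflation, provided the number of light species grows as $e^{\lambda\phi/\Mp}$ according to the distance conjecture \cite{OV}. In \cite{Seo2} the no black hole production condition was estimated from the typical density fluctuation of the Gibbons--Hawking radiation to be
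\begin{equation}
\epsilon_H>\frac{\lambda^2}{16\pi^2}\frac{H^2}{\Mp^2}.
\label{eq:Seo}
\end{equation}
This agrees with $\Omega>1$ only parametrically. Moreover, it does not include the rare fluctuations by which dS space nucleates black holes, whose effect was left as an open problem in \cite{Seo2}.

The two ingredients of this problem have been studied separately. The nucleation rate is given by the entropy deficit of Schwarzschild--de Sitter space \cite{GP,BH,Susskind,Morvan}, and its derivation from the Nariai instanton was recently put on a firmer footing \cite{Shi}. The volume created by inflation was obtained for a constant slope by Dubovsky, Senatore, and Villadoro \cite{DSV1,DSV2}, and in the WKB approximation by Lewandowski and Perko \cite{LP} (see \cite{CIM,Seo3} for a recent description through renormalization). To our knowledge they have not been combined near the transition, where neither dominates. The rate for a Planck mass black hole is $e^{-{\cal O}(\Mp/H)}$, while a Planckian field displacement at $\Omega\sim1$ creates $e^{{\cal O}(\Mp/H)}$ patches. The answer therefore depends on the numerical coefficients.

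In the first part of this article, we bound the number of black holes produced in the whole universe for an arbitrary slow-roll potential. We do not assume the WKB approximation, or that $\Omega>1$ everywhere. We use only a spectral condition for the absence of eternal inflation, and obtain the mass bound $M\lesssim\sqrt6\,\Delta\phi$. Since the distance conjecture makes the mass of the lightest black hole grow exponentially in $\Delta\phi$, it can exclude all black holes. This turns the equivalence proposed in \cite{Seo1,Seo2} into a quantitative statement valid up to an exponentially narrow window around the transition.

In the second part, we derive the exact production condition in the semiclassical limit, for the probability itself as well as for the mean number. It shows that the mass bound is optimal, and it determines how fast the number of species must grow for the equivalence to hold. It also gives the thresholds when the equivalence fails, including that for the Nariai black hole.

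\section{No black hole production condition}

\subsection{Review on stochastic inflation and black hole nucleation}
\label{sec:review}

Consider a canonical inflaton with a smooth positive potential $V$. We regard $H^2=8\pi V/(3\Mp^2)$, the slow-roll velocity $\dot\phi=-V_\phi/(3H)$, and the dS entropy $S=\pi\Mp^2/H^2$ as functions of $\phi$. In terms of the number of $e$-folds $N_e$, the field in one Hubble patch obeys \cite{Starobinsky}
\begin{equation}
d\phi=\frac{\dot\phi}{H}\,dN_e+\frac{H}{2\pi}\circ dW,
\end{equation}
where $W$ is a Wiener process.\footnote{We use the Stratonovich rule. The It\^o rule multiplies the drift in \eqref{eq:gen} by $1+1/(2S)$.} Following \cite{DSV1}, we rescale the variables as
\begin{equation}
s=3N_e,\qquad dy=\frac{2\pi\sqrt6}{H}\,d\phi,\qquad \omega=\pi\sqrt{\frac23}\,\frac{\dot\phi}{H^2},
\label{eq:var}
\end{equation}
so that $\omega^2=\Omega$. Then $y(s)$ is the diffusion generated by
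\begin{equation}
\cL=\partial_y^2+2\omega\,\partial_y,\qquad S'=2\omega,\qquad \omega'=\frac{1-n_s}{12}.
\label{eq:gen}
\end{equation}
Here a prime denotes $d/dy$, and $n_s-1=2\eta_V-6\epsilon_V$ is the usual combination of the potential slow-roll parameters.

We describe the expansion by a branching process, as in \cite{Creminelli,DSV1}. Each patch splits into two at unit rate in $s$, which reproduces the volume factor $e^{3N_e}$, and the daughters evolve independently. Inflation starts from one patch at $y_i$, or $\phi=\phi_i$, inside an interval $0<y<\ell$. A patch is removed at $y=\ell$, where it reheats or leaves the EFT. The end $y=0$ is either absorbing in the same way, or a reflecting wall with $\omega(0)\ge0$. A realization is called eternal if some patch is present at all times.

Let $\mu_1$ be the lowest eigenvalue of $-\cL$ with these boundary conditions. Eternal inflation has nonzero probability if and only if $\mu_1<1$ \cite{Sevastyanov,Watanabe,Powell}. Away from $\mu_1=1$ the argument is short and covers both boundary conditions. For $\mu_1>1$ the mean number of patches decays as $e^{(1-\mu_1)s}$. For $\mu_1<1$, let $u>0$ be the lowest eigenfunction and sum it over the patches, $X_s=e^{(\mu_1-1)s}\sum_ju(y_j(s))$. Using $u^2\le u\max u$ in the second moment formula for a branching diffusion gives
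\begin{equation}
\langle X_s\rangle=u(y_i),\qquad \langle X_s^2\rangle\le u(y_i)\Big(1+\frac{2}{1-\mu_1}\Big)\max u .
\end{equation}
Hence the survival probability, which is at least $\langle X_s\rangle^2/\langle X_s^2\rangle$, stays bounded away from zero. For constant $\omega$ and absorbing ends, $\mu_1=\Omega+\pi^2/\ell^2$, and we recover the threshold $\Omega=1$.

We now add black holes. For mass $M$, the two horizon radii of Schwarzschild--de Sitter space satisfy $r_1^2+r_1r_2+r_2^2=H^{-2}$ and $2M=\Mp^2H^2r_1r_2(r_1+r_2)$. The entropy deficit $B=S-\pi\Mp^2(r_1^2+r_2^2)$ is therefore $\pi\Mp^2r_1r_2$, and it obeys
\begin{equation}
B\sqrt{1+B/S}=\frac{2\pi M}{H}.
\end{equation}
It increases with $M$ up to the Nariai value $S/3$. Writing $B=2\pi\widetilde M/H$, we have
\begin{equation}
M\ \ge\ \widetilde M\ \ge\ M\max\Big\{\frac{\sqrt3}{2},\ 1-\frac{MH}{\Mp^2}\Big\},
\label{eq:Mtilde}
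\end{equation}
so $\widetilde M\simeq M$ for a black hole much smaller than the horizon.

We choose a continuous function $M(\phi)$ not exceeding the Nariai mass, and count the black holes of mass at least $M(\phi)$. We assume that they nucleate in each patch as a Poisson process, with the rate per $e$-fold
\begin{equation}
\Gamma=A\,e^{-B}=A\,e^{-2\pi\widetilde M/H}.
\label{eq:rate}
\end{equation}
For the Nariai black hole this is the instanton result \cite{GP,BH,Shi}. For lighter ones it is the Boltzmann weight of the black hole in the Gibbons--Hawking bath, which also follows from constrained instantons \cite{Susskind,Morvan}. The continuous prefactor $A(\phi)>0$ includes the sum over masses and the change of the Hubble volume. We neglect the effect of a black hole on the later branching, which cannot affect whether a first one appears.

Let $\nbh$ be the total number of nucleations. In an eternal realization the total time lived by all patches is infinite, and $\Gamma$ has a positive minimum. In any other realization that time is finite. Thus, with probability one,
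\begin{equation}
\nbh=\infty\quad\Longleftrightarrow\quad\text{inflation is eternal}.
\label{eq:infinite}
\end{equation}
The difficult question is whether the finite number obtained in the non-eternal phase is zero or exponentially large. For $\mu_1>1$ its mean is
\begin{equation}
\langle\nbh\rangle=\frac13\int_0^\ell dy\,\cG(y_i,y)\,\Gamma(y),\qquad \cG=\int_0^\infty ds\,e^{s(\cL+1)}=(-\cL-1)^{-1}.
\label{eq:mean}
\end{equation}
This expression depends only on the volume factor $e^s$, and not on how the patches split.

\subsection{No black hole production condition from field range}
\label{sec:range}

To bound $\cG$, we assume the slow-roll conditions
\begin{equation}
|\omega'|\le\kappa\le\frac1{50}\ \ \text{where }|\omega|\le2,\qquad |\omega'|\le3\ \ \text{elsewhere},\qquad \ell\ge w\equiv\Big(\frac{\pi^2}{\kappa}\Big)^{1/3}.
\label{eq:SR}
\end{equation}
The first says $|n_s-1|\le12\kappa$ where the quantum kicks are important. The second allows slow-roll parameters of order one near the end of inflation. The third requires a field range of about $H$ or more when $\kappa=0.003$. We also assume that inflation is non-eternal with a margin $\delta$, and define a small parameter $\alpha$:
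\begin{equation}
\mu_1\ge1+\delta,\qquad 0<\delta\le1,\qquad \alpha^2\equiv7\kappa^{2/3}<0.52 .
\label{eq:margin}
\end{equation}
These conditions allow $\Omega$ to dip below $1$ at any number of places.

The operator $h=-e^{S/2}\cL e^{-S/2}=-\partial_y^2+U$, with $U=\omega^2+\omega'$, has the same spectrum as $-\cL$. The quadratic form of $h-1$ is
\begin{equation}
Q[\psi]=\int_0^\ell dy\,\big[\psi'^2+(U-1)\psi^2\big]+\omega(0)\psi(0)^2 ,
\label{eq:Q}
\end{equation}
where $\psi$ vanishes at the absorbing ends. We first show that
\begin{equation}
U\ge1-\alpha^2\quad\text{and}\quad\omega^2\ge1-\alpha^2\quad\text{everywhere}.
\label{eq:Ubound}
\end{equation}
Where $|\omega|\ge1$ this follows directly from \eqref{eq:SR}. At a point where $|\omega|=\omega_*<1$, take a subinterval of length $w$ containing it, and put $\beta=\kappa w=\pi^2/w^2=(\pi\kappa)^{2/3}<0.16$. On this subinterval $|\omega|\le\omega_*+\beta$. Using its lowest sine mode as a trial function gives
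\begin{equation}
1\le\mu_1\le\beta+(\omega_*+\beta)^2+\kappa .
\end{equation}
Hence $\omega_*^2\ge(\sqrt{1-\beta-\kappa}-\beta)^2\ge1-3\beta-\kappa$, and $U\ge1-3\beta-2\kappa$ at that point. Since $3\pi^{2/3}+2\kappa^{1/3}<7$, we obtain \eqref{eq:Ubound}.

In particular $\omega$ never vanishes. With a reflecting wall it is positive, and with two absorbing ends we orient the field to make it so. Then $\omega>1/2$, and $H$ decreases with $y$.

We next bound the kernel $g$ of $(h-1)^{-1}$, which is related to $\cG$ by $\cG(y_i,y)=e^{[S(y)-S(y_i)]/2}g(y_i,y)$. The margin gives $\|\psi\|^2\le Q/\delta$, and \eqref{eq:Ubound} gives $\|\psi'\|^2\le Q+\alpha^2\|\psi\|^2$. Since $\psi(\ell)=0$, at every point
\begin{equation}
\psi^2\le2\|\psi\|\,\|\psi'\|\le\frac{2\sqrt{\delta+\alpha^2}}{\delta}\,Q[\psi]\le\frac3\delta\,Q[\psi].
\end{equation}
For $\psi=g(\cdot,y)$ we have $Q[\psi]=g(y,y)$, so $g(y',y)^2\le(3/\delta)g(y,y)$. Setting $y'=y$ first, we find $g\le3/\delta$ for all arguments. Therefore
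\begin{equation}
\cG(y_i,y)\le\frac3\delta\qquad\text{for }y\le y_i .
\label{eq:uphill}
\end{equation}

For the downhill region, let $u_\mu$ solve $(\cL+\mu)u_\mu=0$. We take $u_\mu(0)=0$, $u_\mu'(0)=1$ for an absorbing end, and $u_\mu(0)=1$, $u_\mu'(0)=0$ for a reflecting wall. As a function of its first argument $\cG$ is proportional to $u_1$ to the left of $y$, so
\begin{equation}
\cG(y_i,y)=\cG(y,y)\,\frac{u_1(y_i)}{u_1(y)}\qquad\text{for }y>y_i .
\label{eq:factor}
\end{equation}
We estimate the ratio from the product representation familiar from diffusion hitting times \cite{Kent}. For fixed $y>0$, $u_\mu(y)$ is an entire function of $\mu$ of order $1/2$. Its zeros are simple, and they are the eigenvalues $\mu_j(y)\ge1+\delta$ of $-\cL$ on $(0,y)$ with an absorbing end at $y$ \cite{Teschl}. Hadamard's factorization gives
\begin{equation}
\log\frac{u_1(y)}{u_0(y)}=\sum_j\log\Big(1-\frac1{\mu_j(y)}\Big)=-\int_{1+\delta}^\infty\frac{\nu(\mu,y)}{\mu(\mu-1)}\,d\mu ,
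\label{eq:Hadamard}
\end{equation}
where $\nu(\mu,y)$ is the number of these eigenvalues below $\mu$.

By Sturm's oscillation theorem, $\nu(\mu,y)$ is also the number of zeros of $u_\mu$ in $(0,y)$. By Sturm's comparison theorem applied to $e^{S/2}u_\mu$, together with \eqref{eq:Ubound}, consecutive zeros are at least $\pi/\sqrt{\mu-1+\alpha^2}$ apart. Thus
\begin{equation}
\nu(\mu,y)-\nu(\mu,y_i)\le1+\frac{y-y_i}{\pi}\sqrt{\mu-1+\alpha^2}.
\end{equation}
The function $u_0$ is positive and nondecreasing, as $u_0'=u_0'(0)e^{S(0)-S}$. Subtracting \eqref{eq:Hadamard} at the two points, we find
\begin{equation}
\log\frac{u_1(y_i)}{u_1(y)}\le\log\Big(1+\frac1\delta\Big)+\frac{y-y_i}{\pi}\int_\delta^\infty\frac{\sqrt{t+\alpha^2}}{t(1+t)}\,dt .
\label{eq:ratio}
\end{equation}
Using $\sqrt{t+\alpha^2}\le\sqrt t+\alpha^2/(2\sqrt t)$, the part of the integral with $t\ge\alpha^2$ is at most $\pi-2\arctan\alpha+\alpha\le\pi$. For $t<\alpha^2$ the integrand is at most $\sqrt2\,\alpha/t$. The coefficient of $y-y_i$ is therefore no larger than
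\begin{equation}
\gamma\equiv1+\frac{\sqrt2\,\alpha}{\pi}\max\Big\{0,\ \log\frac{\alpha^2}{\delta}\Big\},
\label{eq:gamma}
\end{equation}
and \eqref{eq:uphill}, \eqref{eq:factor}, and \eqref{eq:ratio} give $\cG(y_i,y)\le6\delta^{-2}e^{\gamma(y-y_i)}$.

Finally, since $H$ decreases along the path, $y-y_i\le2\pi\sqrt6\,(\phi-\phi_i)/H(\phi)$. Inserting these bounds into \eqref{eq:mean}, we arrive at our first result.

\medskip\noindent{\bf Result 1.} {\it For every potential satisfying \eqref{eq:SR} and \eqref{eq:margin}, and every initial value,
\begin{equation}
P(\nbh\ge1)\le\langle\nbh\rangle\le\frac{2}{\delta^2}\int_0^\ell dy\,A\,\exp\Big[-\frac{2\pi}{H}\Big(\widetilde M-\sqrt6\,\gamma\,\Delta\phi\Big)\Big],
\label{eq:main}
\end{equation}
where $\Delta\phi=\max\{\phi-\phi_i,0\}$ and the integrand is evaluated at the nucleation point.}
\medskip

We have $\gamma=1$ as soon as $\delta\ge\alpha^2$, and $\gamma$ grows only logarithmically for smaller margins. Thus a non-eternal universe is exponentially unlikely to nucleate, in any of its patches, a black hole exceeding
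\begin{equation}
\widetilde M=\sqrt6\,\Delta\phi .
\end{equation}
Neither $H$ nor $\Mp$ appears here, because the Gibbons--Hawking temperature sets both the step of the random walk and the Boltzmann factor. For a constant slope, the volume $e^{y-y_i}$ underlying this bound is the one found at $\Omega=1$ in \cite{DSV1}. Equation \eqref{eq:ratio} extends that estimate to the whole class of non-eternal slow-roll potentials. Some dependence on $\delta$ is unavoidable, since $\cG$ has a pole at $\mu_1=1$.

\subsection{No black hole production condition from species scale and distance conjecture}
\label{sec:species}

In a theory with $\cN$ light species, the smallest black hole described by the EFT has a Schwarzschild radius of order $\sqrt{\cN}/\Mp$ \cite{Dvali}. To count all black holes, we therefore take
\begin{equation}
M(\phi)=\frac12\sqrt{\cN}\,\Mp,\qquad \cN\ge\cN_0\,e^{\lambda\Delta\phi/\Mp}.
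\label{eq:species}
\end{equation}
The second relation is the form of the distance conjecture used in \cite{Seo2}, in which $\cN$ grows in the direction of rolling. A different numerical factor in the first can be absorbed into $\cN_0$. The requirement that $M(\phi)$ be below the Nariai mass is the usual condition $\cN\lesssim S$ for the validity of the EFT.

Since $\widetilde M$ increases with $M$, it is enough to bound \eqref{eq:main} with $M$ replaced by $M_0=\frac12\sqrt{\cN_0}\Mp e^\xi$, where $\xi=\lambda\Delta\phi/(2\Mp)$. The two terms in the exponent are compared by
\begin{equation}
\frac{\sqrt6\,\Delta\phi}{M_0}=\frac{\xi e^{1-\xi}}{q},\qquad q\equiv\frac{e\,\lambda\sqrt{\cN_0}}{4\sqrt6},
\label{eq:q}
\end{equation}
and $\xi e^{1-\xi}$ takes its maximum value $1$ at $\xi=1$.

Suppose that $\gamma<q$. For $\xi\ge2$, \eqref{eq:Mtilde} gives $\widetilde M_0-\sqrt6\gamma\Delta\phi\ge(\sqrt3/2-2/e)M_0>M_0/8$. For $\xi\le2$ we have $M_0<4\sqrt{\cN_0}\Mp$, and the same difference is at least $(1-\gamma/q-4\sqrt{\cN_0}H/\Mp)M_0$. We also have $2\pi M_0/H\ge\sqrt{\pi\cN_0S}$ and $dy=dS/(2\omega)\le dS$. Together with \eqref{eq:infinite}, this gives the following statement.

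\medskip\noindent{\bf Result 2.} {\it Assume \eqref{eq:SR} and \eqref{eq:species}. If $\mu_1<1$, infinitely many black holes are produced with nonzero probability. If instead \eqref{eq:margin} holds and
\begin{equation}
c\equiv\min\Big\{\frac18,\ 1-\frac\gamma q-\frac{4\sqrt{\cN_0}\,H_{\max}}{\Mp}\Big\}>0,
\end{equation}
where $H_{\max}$ is the largest value of $H$ on the interval, then
\begin{equation}
P(\nbh\ge1)\le\frac2{\delta^2}\int_{S(0)}^{S(\ell)}dS\,A\,e^{-c\sqrt{\pi\cN_0S}} .
\label{eq:equiv}
\end{equation}}

If $A$ is bounded by a power of $S$, the right-hand side is $\exp(-\pi c\sqrt{\cN_0}\Mp/H_{\max})$ up to powers, however long inflation lasts. For $q>1$, the condition $\gamma<q$ excludes only the window
\begin{equation}
0\le\mu_1-1\le\alpha^2\exp\Big[-\frac{\pi(q-1)}{\sqrt2\,\alpha}\Big].
\label{eq:window}
\end{equation}
For example, take $\kappa=0.003$, $\lambda=4.1$, $\cN_0=100$, and $H_{\max}\le10^{-3}\Mp$. Even $\delta=10^{-20}$ then gives $c=1/8$, and the suppression factor in \eqref{eq:equiv} is below $e^{-3900}$. The window is far narrower than the accuracy of the stochastic description itself. In this sense the no black hole production condition and the no eternal inflation condition are the same condition, $\mu_1>1$.

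\section{Black hole production in quasi-dS space without eternal inflation}

\subsection{The condition for the production of black holes}
\label{sec:exact}

A large mean number would not show that black holes are actually produced, since it could come from rare realizations. We now determine the probability in the semiclassical limit, where the field range in the variable $y$ and the entropy deficit are both large.

Consider a family of models labeled by $L\to\infty$, with $\ell=Lx_e$, $y_i=Lx_i$, and $0<x_i<x_e$. We assume that, uniformly on $[0,x_e]$,
\begin{equation}
\omega(Lx)\to\bar\omega(x),\qquad -\frac1L\log\Gamma(Lx)\to b(x)>0,
\label{eq:scaling}
\end{equation}
where $\bar\omega$ and $b$ are continuous and $\bar\omega(x_i)>0$. When $\bar\omega>1$ on $[x_i,x_e]$, we define
\begin{equation}
p=\bar\omega-\sqrt{\bar\omega^2-1},\qquad \Sigma=\max_{x_i\le x\le x_e}\Big[\int_{x_i}^xp\,dx'-b(x)\Big].
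\label{eq:Sigma}
\end{equation}
The integral is the WKB exponent of the mean volume found in \cite{LP}. We will show that it controls the number of black holes in a typical realization.

\medskip\noindent{\bf Result 3.} {\it If $\bar\omega<1$ somewhere on $[x_i,x_e]$, then inflation is eternal and $\nbh=\infty$ with probability tending to one. If $\bar\omega>1$ throughout $[x_i,x_e]$, then inflation ends everywhere with probability tending to one. In the latter case, $P(\nbh\ge1)$ is exponentially small in $L$ for $\Sigma<0$, while $L^{-1}\log\nbh\to\Sigma$ in probability for $\Sigma>0$.}
\medskip

We begin with the upper bound when $\bar\omega>1$. Choose $0<x_-<x_i$ such that $\bar\omega>1$ on $[x_-,x_e]$, and stop every patch that reaches $Lx_-$. Given $\varepsilon>0$, choose a smooth function $\tilde p$ with $p<\tilde p<\min\{1,p+\varepsilon\}$ on this interval. It lies strictly between the roots $p$ and $1/p$ of $P^2-2\bar\omega P+1$. Hence $f(y)=\exp[-\int_{y_i}^y\tilde p(y'/L)\,dy']$ satisfies
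\begin{equation}
(\cL+1)f=\Big(\tilde p^2-2\omega\tilde p+1-\frac1L\frac{d\tilde p}{dx}\Big)f\le-c_0f
\end{equation}
for large $L$, with $c_0>0$ independent of $L$. Let $n_-$ be the number of patches stopped at $Lx_-$. Applying Dynkin's formula to the sum of $f$ over the patches gives
\begin{equation}
f(Lx_-)\langle n_-\rangle+c_0\Big\langle\int_0^\infty ds\sum_{j\ {\rm active}}f(y_j(s))\Big\rangle\le f(y_i)=1 .
\end{equation}

Since $f(Lx_-)$ is exponentially large, $n_-=0$ except with exponentially small probability, and then the stopped process is the original one. The second term shows that the stopped process has a finite lifetime. It also bounds its mean number of black holes by
\begin{equation}
\frac{1}{3c_0}\max\frac{\Gamma}{f}\le\exp\Big[L\big(\max\{\Sigma,-\min b\}+\varepsilon x_e+o(1)\big)\Big].
\end{equation}
Markov's inequality now proves the claim for $\Sigma<0$, and the upper bound on $\nbh$ for $\Sigma>0$.

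For the lower bounds we use the standard method of embedding a discrete branching process. Suppose that each of the $Z_k$ members of generation $k$ independently has a number of offspring with mean at least $2m_k$ and second moment at most $K$, where $m_k\ge2$. Chebyshev's inequality bounds the conditional probability of $Z_{k+1}<m_kZ_k$ by $K/(4Z_k)$. Summing over the first generation at which this happens,
\begin{equation}
P\big(Z_{k+1}\ge m_kZ_k\ \text{for all }k\big)\ge1-\frac{K}{2Z_0}.
\label{eq:growth}
\end{equation}
Our offspring will be descendants created within a fixed time $T$. Their number is at most the population of a unit rate binary splitting process at time $T$, so we may take $K=2e^{2T}$.

The initial number $Z_0$ can be any fixed integer. Indeed, after a sufficiently long fixed time there are $Z_0$ patches within a fixed distance $R_0$ of $y_i$, with probability as close to one as we like for large $L$. Follow one line of descent from each of them. Where $\omega\ge\omega_0>0$, the function $e^{-2\omega_0y}$ is superharmonic for $\cL$, so a line retreats by a distance $d$ with probability at most $e^{-2\omega_0d}$. All $Z_0$ lines therefore reach any prescribed point between $y_i+R_0$ and $Lx_*$ with probability tending to one, provided $\bar\omega>0$ on $[x_i,x_*]$. Their subsequent descendants are independent.

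Now let $\bar\omega>1$ and $\Sigma>0$. Choose $x_*\in(x_i,x_e)$ at which the bracket in \eqref{eq:Sigma} exceeds $\Sigma-\varepsilon$, and put $y_k=y_i+R_0+kR$ up to $Lx_*$. The offspring of a patch at $y_k$ are its descendants that reach $y_k+R$ within time $T$ without touching $y_k-R$, counted on first arrival. For constant $\omega>1$ and $T=\infty$, solving $(\cL+1)u=0$ with $u(-R)=0$ and $u(R)=1$ gives their mean number,
\begin{equation}
u(0)=\frac{e^{\omega R}}{2\cosh\big(R\sqrt{\omega^2-1}\big)}\ge\frac12e^{pR}.
\end{equation}
By monotone convergence and compactness, there is a finite $T$ for which the mean is at least $\frac13e^{pR}$ over the whole range of $\bar\omega$. As $L\to\infty$, the drift in each block becomes constant uniformly in $k$. By Girsanov's formula the true mean is then at least $\frac14e^{p_kR}$, where $p_k=p(y_k/L)$.

We thus take $m_k=\frac18e^{p_kR}$. We fix $R$ so large that $m_k\ge2$ and $R^{-1}\log8\le\varepsilon$, then fix $T$, and then choose $Z_0\gg K$. By \eqref{eq:growth}, with probability arbitrarily close to one the last generation contains at least
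\begin{equation}
\exp\Big[L\Big(\int_{x_i}^{x_*}p\,dx-\varepsilon x_e-o(1)\Big)\Big]
\end{equation}
patches. Each has a fixed nonzero probability of staying within unit distance for unit time. Each therefore nucleates a black hole independently, with probability at least $e^{-L(b(x_*)+o(1))}$. It follows that $\nbh$ dominates a binomial variable of mean $e^{L(\Sigma-{\cal O}(\varepsilon))}$. Since $\varepsilon$ is arbitrary, this is the required lower bound.

It remains to treat the case where $\bar\omega<1$ somewhere. By continuity there is an $x_*\in(x_i,x_e)$ with $\bar\omega(x_*)<1$ and $\bar\omega>0$ on $[x_i,x_*]$. We bring $Z_0$ patches to $Lx_*$ as above. The offspring are now the descendants that stay within $R$ of $Lx_*$ for a time $T$ and end within $R/2$ of it. For the constant drift $\bar\omega(x_*)$, their mean number grows as $\exp[(1-\bar\omega^2-\pi^2/4R^2)T]$, uniformly over starting points in the inner interval. We can fix $R$ and $T$ such that it exceeds $5$, and then the true mean exceeds $4$ for large $L$. Equation \eqref{eq:growth} with $m_k=2$ shows that inflation is eternal with probability arbitrarily close to one, and \eqref{eq:infinite} gives $\nbh=\infty$. This completes the proof of Result 3.

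\subsection{Remarks on exact thresholds and Nariai black hole}

Any profile $\omega(\phi)>0$ is realized by a potential, since $S'=2\omega$ integrates to
\begin{equation}
\frac1{H(\phi)}=\frac1{H_i}+\frac{2\sqrt6}{\Mp^2}\int_{\phi_i}^\phi\omega\,d\phi' .
\label{eq:potential}
\end{equation}
In particular, constant $\Omega$ corresponds to an inverse square potential, as noted in \cite{LP}. In what follows we assume $\log A=o(L)$, which holds for any power of $S$.

We first keep the field range, $\omega(\phi)$, and $M(\phi)$ fixed in Planck units, and send $L=\Mp/H_i$ to infinity. Then $H/H_i\to1$ and $\widetilde M\to M$, and \eqref{eq:scaling} holds with $dx=2\pi\sqrt6\,d\phi/\Mp$ and $b=2\pi M/\Mp$. For $\Omega>1$, the condition $\Sigma>0$ says that at some $\phi$,
\begin{equation}
M(\phi)<\sqrt6\int_{\phi_i}^\phi\big(\sqrt\Omega-\sqrt{\Omega-1}\big)\,d\phi' .
\label{eq:Mmax}
\end{equation}
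For $\Omega\gg1$ this reduces to the naive estimate $2\pi M/H<3N_e$. For constant $\Omega$ approaching $1$ from above, the right-hand side approaches $\sqrt6\,\Delta\phi$. These models have $\mu_1\ge\Omega$ and $\omega'=0$, so Result 1 applies with $\gamma=1$ for large $L$. Its coefficient $\sqrt6$ therefore cannot be lowered.

Next we impose \eqref{eq:species}. If $q\ge1$, \eqref{eq:q} gives $M(\phi)\ge\sqrt6\,\Delta\phi$, while the integrand in \eqref{eq:Mmax} is less than $1$. Thus $\Sigma<0$ for every profile with $\Omega>1$. The probability of black hole production then tends to zero if the minimum of $\Omega$ along the classical path is above $1$, and to one if it is below $1$. The same holds for the probability of eternal inflation.

For $q<1$ the two thresholds separate. Take equality in \eqref{eq:species}, constant $\Omega$, and a field range of at least $2\Mp/\lambda$. By \eqref{eq:q}, the condition \eqref{eq:Mmax} becomes $p>q$. Using $\sqrt\Omega=(p+p^{-1})/2$, we find that black holes are absent above, and produced below,
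\begin{equation}
\epsilon_H=\frac6\pi\frac{H^2}{\Mp^2}\times
\begin{cases}
1, & q\ge1,\\[2pt]
\frac14\big(q+q^{-1}\big)^2, & q<1 .
\end{cases}
\label{eq:threshold}
\end{equation}
The equivalence is thus exact if and only if
\begin{equation}
\lambda\sqrt{\cN_0}\ge\frac{4\sqrt6}{e}\simeq3.60 .
\label{eq:critical}
\end{equation}

The conjectured asymptotic bound on the decay rate of the species scale is $1/\sqrt6$ in reduced Planck units in four dimensions \cite{CCHI}. In our convention it reads $\lambda\ge2\sqrt{8\pi/6}\simeq4.09$. If it applies along the inflaton path, \eqref{eq:critical} holds for any $\cN_0\ge1$. This comparison is subject to the normalization of the lightest black hole mass in \eqref{eq:species}.

The threshold \eqref{eq:threshold} differs from the estimate \eqref{eq:Seo} in two ways. First, the coefficient in \eqref{eq:Seo} is below $6/\pi$ for $\lambda<17$, so taken literally it admits eternal inflation and hence infinitely many nucleated black holes. Second, the dependence on $\lambda$ is reversed. In \cite{Seo2} the growth of $\cN$ is the source of the fluctuations that make black holes. For nucleation it is an obstacle, because it removes the light black holes from the spectrum.

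Finally, we drop the distance conjecture and count only Nariai black holes, for which $B=S/3$. We take $L=S_i$, the initial entropy, and let $\Omega$ be a fixed function of $S/S_i$. Since $dy=dS/(2\omega)$, the condition $\Sigma>0$ says that at some $S$,
\begin{equation}
\int_{S_i}^S\frac12\Big(1-\sqrt{1-\Omega^{-1}}\Big)\,dS'>\frac S3 .
\end{equation}
The integrand equals $1/3$ at $\Omega=9/8$. Nariai black holes are therefore absent whenever $\Omega\ge9/8$ along the path, that is,\footnote{The value $9/8$ also marks the divergence of the variance of the volume on an unbounded slope \cite{Creminelli,DSV1}, where no black hole is involved. The proof in Section \ref{sec:exact} does not use that variance.}
\begin{equation}
\epsilon_H\ge\frac{27}{4\pi}\frac{H^2}{\Mp^2}.
\end{equation}
Conversely, for constant $1<\Omega<9/8$, exponentially many are produced once the final entropy $S_e$ satisfies
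\begin{equation}
\frac{S_e}{S_i}>\frac{3\big(1-\sqrt{1-\Omega^{-1}}\big)}{1-3\sqrt{1-\Omega^{-1}}},
\end{equation}
although inflation ends everywhere. A single worldline would have to wait about $e^{S/3}$ $e$-folds for such an event, but ${\cal O}(S)$ $e$-folds suffice for the universe as a whole. By \eqref{eq:potential}, this requires $\Delta\phi\sim\Mp^2/H$, far beyond the logarithmic field range allowed by the distance conjecture \cite{SV,HVWW}.

\section{Conclusions}

We have counted the black holes nucleated throughout an inflating universe, which answers the question left open in \cite{Seo2}. Eternal inflation produces infinitely many. Outside the eternal phase, their mass is limited by $\sqrt6\,\Delta\phi$, with the corrections given in \eqref{eq:main}. When the number of species grows fast enough to satisfy \eqref{eq:critical}, no black hole of the EFT is light enough to be produced, and the two thresholds coincide including their numerical coefficient. Otherwise non-eternal inflation can produce black holes, with the threshold \eqref{eq:threshold}. Given an unrestricted field range, it produces even Nariai black holes for $1<\Omega<9/8$.

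These results are derived within the branching diffusion model of Section \ref{sec:review}. The nucleation rate \eqref{eq:rate} and the species relations \eqref{eq:species} are physical inputs, although Results 1 and 2 use the rate only as an upper bound, together with its positivity. We have not settled the behavior inside the window \eqref{eq:window}, or at the borderline cases $\min\bar\omega=1$ and $\Sigma=0$ of Result 3. Primordial black holes formed when perturbations reenter the horizon after inflation \cite{FPR,Animali} are a separate effect and are not counted here. With several fields, the inflaton may follow a valley much longer than the geodesic distance that controls $\cN$. It would be interesting to see whether requiring the equivalence to persist restricts such trajectories.

\begin{thebibliography}{99}
\small
\bibitem{Vilenkin} A.~Vilenkin, Phys. Rev. D {\bf 27} (1983) 2848.
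\bibitem{Linde} A.~D.~Linde, Phys. Lett. B {\bf 175} (1986) 395.
\bibitem{Creminelli} P.~Creminelli, S.~Dubovsky, A.~Nicolis, L.~Senatore and M.~Zaldarriaga, ``The phase transition to slow-roll eternal inflation,'' arXiv:0802.1067.
\bibitem{Rudelius} T.~Rudelius, ``Conditions for (no) eternal inflation,'' arXiv:1905.05198.
\bibitem{CKN} A.~G.~Cohen, D.~B.~Kaplan and A.~E.~Nelson, Phys. Rev. Lett. {\bf 82} (1999) 4971.
\bibitem{Seo1} M.-S.~Seo, ``Implication of the swampland distance conjecture on the Cohen-Kaplan-Nelson bound in de Sitter space,'' arXiv:2106.00138.
\bibitem{Seo2} M.-S.~Seo, ``Black hole production, eternal inflation, and information in quasi-de Sitter space,'' arXiv:2206.05857.
\bibitem{OV} H.~Ooguri and C.~Vafa, Nucl. Phys. B {\bf 766} (2007) 21.
\bibitem{GP} P.~Ginsparg and M.~J.~Perry, Nucl. Phys. B {\bf 222} (1983) 245.
\bibitem{BH} R.~Bousso and S.~W.~Hawking, ``Pair creation of black holes during inflation,'' arXiv:gr-qc/9606052.
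\bibitem{Susskind} L.~Susskind, ``Black holes hint towards de Sitter-matrix theory,'' arXiv:2109.01322.
\bibitem{Morvan} E.~Morvan, J.~P.~van der Schaar and M.~R.~Visser, ``On the Euclidean action of de Sitter black holes and constrained instantons,'' arXiv:2203.06155.
\bibitem{Shi} X.~Shi, G.~J.~Turiaci and C.-H.~Wu, ``The fate of nucleated black holes in de Sitter quantum gravity,'' arXiv:2605.03015.
\bibitem{DSV1} S.~Dubovsky, L.~Senatore and G.~Villadoro, ``The volume of the universe after inflation and de Sitter entropy,'' arXiv:0812.2246.
\bibitem{DSV2} S.~Dubovsky, L.~Senatore and G.~Villadoro, ``Universality of the volume bound in slow-roll eternal inflation,'' arXiv:1111.1725.
\bibitem{LP} M.~Lewandowski and A.~Perko, ``Leading slow roll corrections to the volume of the universe and the entropy bound,'' arXiv:1309.6705.
\bibitem{CIM} J.~Cotler, V.~Ivo and J.~Maldacena, ``Logarithmic gravity from a very slow roll limit of inflation,'' arXiv:2609.38052.
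\bibitem{Seo3} M.-S.~Seo, ``Reheating surface volume renormalization and eternal inflation under broken scale invariance,'' arXiv:2610.07807.
\bibitem{Starobinsky} A.~A.~Starobinsky, Lect. Notes Phys. {\bf 246} (1986) 107.
\bibitem{Sevastyanov} B.~A.~Sevast'yanov, Theory Probab. Appl. {\bf 3} (1958) 111.
\bibitem{Watanabe} S.~Watanabe, J. Math. Kyoto Univ. {\bf 4} (1965) 385.
\bibitem{Powell} E.~Powell, ``An invariance principle for branching diffusions in bounded domains,'' arXiv:1512.00031.
\bibitem{Kent} J.~T.~Kent, ``Eigenvalue expansions for diffusion hitting times,'' Z. Wahrsch. Verw. Gebiete {\bf 52} (1980) 309.
\bibitem{Teschl} G.~Teschl, {\it Ordinary Differential Equations and Dynamical Systems} (AMS, 2012), Chapter 5.
\bibitem{Dvali} G.~Dvali, ``Black holes and large $N$ species solution to the hierarchy problem,'' arXiv:0706.2050.
\bibitem{CCHI} J.~Calder\'on-Infante, A.~Castellano, A.~Herr\'aez and L.~E.~Ib\'a\~nez, ``Entropy bounds and the species scale distance conjecture,'' arXiv:2306.16450.
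\bibitem{SV} M.~Scalisi and I.~Valenzuela, ``Swampland distance conjecture, inflation and $\alpha$-attractors,'' arXiv:1812.07558.
\bibitem{HVWW} D.~van de Heisteeg, C.~Vafa, M.~Wiesner and D.~H.~Wu, ``Bounds on field range for slowly varying positive potentials,'' arXiv:2305.07701.
\bibitem{FPR} G.~Franciolini, M.~Peloso and A.~Riotto, ``Dark matter from eternity,'' arXiv:2602.08338.
\bibitem{Animali} C.~Animali, P.~Auclair, B.~Blachier, E.~Tomberg and V.~Vennin, ``Compaction function in stochastic inflation: a FOREST of type I and II primordial black holes,'' arXiv:2606.30087.
\end{thebibliography}

\end{document}
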